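# A counting proof of the Gol'dshtein–Ukhlov bound for Neumann eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gol'dshtein and Ukhlov proved that if the derivative of the Riemann map of a plane domain lies in $L^\alpha$ for some $\alpha>2$, then the Neumann spectrum is discrete and $\lambda_1$ has an explicit lower bound. We obtain both assertions from a single count of orthonormal functions. The proof cites no Sobolev inequality, no compactness theorem and no estimate for potentials. It also bounds every eigenvalue, and two further lines improve the constant by a factor greater than four.

## 1. The theorem, earlier work, and what is new

Let $\psi$ be a conformal map of the unit disc $\mathbb D$ onto a plane domain $\Omega$. Functions on $\Omega$ are real valued, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $H^1=W^{1,2}$.

The Neumann Laplacian is the self-adjoint operator of the form $\|\nabla f\|^2$ on $H^1(\Omega)$. Let $E_\lambda$ be its spectral subspace for $[0,\lambda]$. By the spectral theorem, $E_\lambda\subset H^1(\Omega)$ and
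$$\|\nabla f\|^2\le\lambda\|f\|^2\qquad(f\in E_\lambda).$$
The spectrum is discrete exactly when every $E_\lambda$ is finite dimensional.

For $\alpha>2$ put
$$q=\frac{\alpha}{\alpha-2},\qquad M=\pi^{-2/\alpha}\,\|\psi'\|_{L^\alpha(\mathbb D)}^2 .$$

**Theorem A** (Gol'dshtein–Ukhlov [1]). *If $\psi'\in L^\alpha(\mathbb D)$ with $\alpha>2$, then the Neumann spectrum of $\Omega$ is discrete, $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and*
$$\frac1{\lambda_1}\le \frac{4}{\pi^{2/\alpha}}\Big(\frac{2\alpha-2}{\alpha-2}\Big)^{\frac{2\alpha-2}{\alpha}}\|\psi'\|_{L^\alpha(\mathbb D)}^2=4(q+1)^{1+1/q}M .$$

### The known proof

The simplest previous proof I know is that of [1], with its general theory of composition operators stripped away. It transfers the problem to the disc and applies Hölder's inequality. It then needs four results:

1. the boundedness of $f\mapsto f\circ\psi$ from $H^1(\Omega)$ to $H^1(\mathbb D)$;
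2. the Rellich–Kondrachov theorem for $H^1(\mathbb D)\subset L^{2q}(\mathbb D)$;
3. the pointwise bound for a function minus its mean by the Riesz potential of its gradient [2, Lemma 7.16];
4. the $L^2\to L^{2q}$ estimate for that potential, with its constant [2, Lemma 7.12].

The first two give discreteness and the last two give the bound. The bound is used unchanged in [3]. A recent, streamlined proof of discreteness [4, Lemma 3.1] still goes through items 1 and 2.

### What is new

We use none of these four results. Put
$$\ell(z)=\log\frac1{1-|z|^2},\qquad A=|\Omega|=\int_{\mathbb D}|\psi'|^2,\qquad L=\int_{\mathbb D}\ell\,|\psi'|^2 .$$

**Theorem 1.** *If $A$ and $L$ are finite, then for every $\lambda>0$*
$$\dim E_\lambda\le 1+\frac{2A+4L}{\pi}\,\lambda. \tag{1}$$
*Hence the spectrum is discrete and $\lambda_k\ge \pi k/(2A+4L)$. If $\psi'\in L^\alpha(\mathbb D)$ with $\alpha>2$, then $A\le\pi M$ and $L\le\pi qM$, so*
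$$\frac{k}{\lambda_k}\le(4q+2)M\qquad(k\ge1). \tag{2}$$

Constant functions give $\lambda_0=0$, and $4q+2<4(q+1)^{1+1/q}$. **So Theorem A follows from the case $k=1$.**

Besides Hilbert space geometry, power series and Hölder's inequality, the proof uses two classical facts. One is Plancherel's theorem. The other is Weyl's lemma: a distributional solution of $\Delta h=0$ is a harmonic function.

### Credit

The separate ingredients are old.

- Splitting off a harmonic part is the Dirichlet principle. Related splittings were used to compare Neumann and Dirichlet counting functions by Friedlander [5] and Cipriani [6].
- Hamilton [7] showed that the plane Poincaré inequality reduces to its version for holomorphic functions; see also [8]. Estimate (6) below is the standard growth estimate in the Dirichlet space.
- Applying Bessel's inequality to plane waves is the device of Berezin and of Li and Yau [9] for the Dirichlet problem.

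Two qualitative consequences of Theorem 1 are also known by other methods. A Poincaré inequality under integrability of the quasihyperbolic distance, which here amounts to $L<\infty$, is in Smith and Stegenga [10]. Linear bounds for two-dimensional weighted counting functions, with unspecified constants, go back to Birman and Solomyak; see [11].

What I claim as new is the short proof and its explicit bounds (1), (2) and (8).

## 2. Proof of Theorem 1

Assume $A,L<\infty$. Extend functions on $\Omega$ by zero, and write $\hat f(\xi)=\int_\Omega f(x)e^{-2\pi i x\cdot\xi}\,dx$. As usual, $H^1_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^1(\Omega)$.

**Step 1. Splitting.** For $u\in H_0^1(\Omega)$, Plancherel's theorem gives $\|\nabla u\|^2=\int4\pi^2|\xi|^2|\hat u|^2$. Hence, for $R>0$,
$$\int_{|\xi|>R}|\hat u|^2\le\frac{\|\nabla u\|^2}{4\pi^2R^2}. \tag{3}$$
Take $\pi R^2=1/(2A)$. Since $|\hat u|^2\le A\|u\|^2$, the integral over $|\xi|\le R$ is at most $\frac12\|u\|^2$. So (3) gives
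$$\|u\|^2\le\frac A\pi\|\nabla u\|^2. \tag{4}$$
The gradients of functions in $H_0^1(\Omega)$ therefore form a closed subspace of $L^2(\Omega;\mathbb R^2)$.

Given $f\in H^1(\Omega)$, let $\nabla u$ be the orthogonal projection of $\nabla f$ onto this subspace. Then $f-u$ is harmonic by Weyl's lemma. Let $c$ be its value at $\psi(0)$. We obtain
$$f=c+u+h,\qquad \|\nabla f\|^2=\|\nabla u\|^2+\|\nabla h\|^2, \tag{5}$$
where $u\in H^1_0(\Omega)$, $h$ is harmonic, $h(\psi(0))=0$, and $c,u,h$ depend linearly on $f$.

**Step 2. The harmonic part.** Write $h\circ\psi=\operatorname{Re}F$ with $F(z)=\sum_{n\ge1}a_nz^n$. Changing variables gives
$$\|\nabla h\|^2=\int_{\mathbb D}|F'|^2=\pi\sum_{n\ge1} n|a_n|^2 .$$
By the Cauchy–Schwarz inequality,
$$h(\psi(z))^2\le\Big(\sum_{n\ge1} n|a_n|^2\Big)\Big(\sum_{n\ge1}\frac{|z|^{2n}}n\Big)=\frac{\ell(z)}\pi\|\nabla h\|^2. \tag{6}$$

**Step 3. Counting.** Suppose $\dim E_\lambda\ge k+1$. The equation $c=0$ is one linear condition. So $E_\lambda$ contains $L^2$-orthonormal functions $f_1,\dots,f_k$ whose splittings (5) read $f_j=u_j+h_j$.

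Choose $R$ with $\pi^2R^2=\lambda$. Since $\|\nabla u_j\|^2\le\lambda$, Plancherel's theorem and (3) give
$$1=\int_{|\xi|\le R}|\hat f_j|^2+\int_{|\xi|>R}|\hat u_j+\hat h_j|^2\le\int_{|\xi|\le R}|\hat f_j|^2+\frac12+2\|h_j\|^2. \tag{7}$$
We sum over $j$. For the first term, Bessel's inequality applied to $e^{2\pi ix\cdot\xi}$ on $\Omega$ gives
$$\sum_j|\hat f_j(\xi)|^2\le A .$$
For the last term, apply (5) and (6) to $\sum_j t_jf_j\in E_\lambda$, where $t_j\in\mathbb R$:
$$\Big(\sum_j t_j\,h_j(\psi(z))\Big)^2\le\frac{\lambda\,\ell(z)}\pi\sum_j t_j^2 .$$
Choosing $t_j=h_j(\psi(z))$ shows that $\sum_j h_j(\psi(z))^2\le\lambda\ell(z)/\pi$. Integrating against $|\psi'|^2$ gives $\sum_j\|h_j\|^2\le\lambda L/\pi$.

As $\pi R^2=\lambda/\pi$, the sum of (7) over $j$ yields
$$k\le\frac{\lambda A}\pi+\frac k2+\frac{2\lambda L}\pi .$$
This proves (1), and with it discreteness. Letting $\lambda\downarrow\lambda_k$ gives $\lambda_k\ge\pi k/(2A+4L)$.

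**Step 4. The $L^\alpha$ hypothesis.** The substitution $t=\ell(z)$ gives
$$\int_{\mathbb D}\ell^{\,q}=\pi\int_0^\infty t^qe^{-t}\,dt=\pi q\,\Gamma(q)\le\pi q^q .$$
Here $\Gamma(q)\le q^{q-1}$ holds on $[1,2]$ because $\Gamma\le1$ there, and it extends to all $q\ge1$ by $\Gamma(q+1)=q\Gamma(q)$.

The exponents $\alpha/2$ and $q$ are conjugate, so Hölder's inequality gives
$$A\le\pi^{1/q}\|\psi'\|_{L^\alpha}^2=\pi M,\qquad L\le q\,\pi^{1/q}\|\psi'\|_{L^\alpha}^2=\pi qM .$$
This proves Theorem 1, and hence Theorem A. $\qquad\blacksquare$

## 3. A better constant for the first eigenvalue

Let $f$ be an eigenfunction for $\lambda_1$. It is orthogonal to constants, so (4), (5) and (6) give
$$\|f\|\le\|f-c\|\le\sqrt{\tfrac A\pi}\,\|\nabla u\|+\sqrt{\tfrac L\pi}\,\|\nabla h\|\le\sqrt{\tfrac{A+L}\pi}\,\|\nabla f\| .$$
Together with Step 4, this proves the following.

**Corollary 2.** *Under the hypothesis of Theorem A,*
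$$\frac1{\lambda_1}\le\frac{A+L}\pi\le\frac1{\pi^{2/\alpha}}\cdot\frac{2\alpha-2}{\alpha-2}\,\|\psi'\|_{L^\alpha(\mathbb D)}^2. \tag{8}$$

Thus both the factor $4$ and the exponent $(2\alpha-2)/\alpha$ can be deleted from Theorem A.

## Appendix. The intermediate constant in [1]

Nothing above depends on this appendix. When Theorem A is restated in Section 5 of [1], an intermediate term is inserted into the inequality. Let $B$ be the best constant in
$$\|g-g_{\mathbb D}\|_{L^{2q}(\mathbb D)}\le B\|\nabla g\|_{L^2(\mathbb D)},\qquad g\in H^1(\mathbb D),$$
where $g_{\mathbb D}$ is the mean of $g$. The restatement amounts to
$$\frac1{\lambda_1}\le B^2\|\psi'\|_{L^\alpha}^2,\qquad B^2\le4(q+1)^{1+1/q}\pi^{-2/\alpha}.$$
For completeness we prove these two inequalities as well.

*First inequality.* If $f\in H^1(\Omega)$ is bounded, then $g=f\circ\psi$ is bounded and has the same Dirichlet integral, so $g\in H^1(\mathbb D)$. Hölder's inequality gives
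$$\|f-f_\Omega\|\le\|f-g_{\mathbb D}\|\le B\|\psi'\|_{L^\alpha}\|\nabla f\|.$$
Bounded functions are dense in $H^1(\Omega)$ by truncation, so the first inequality follows.

*Second inequality.* Apply (5) with $\Omega=\mathbb D$ and $\psi(z)=z$. Then $h$ has mean zero, so $g-g_{\mathbb D}=(u-u_{\mathbb D})+h$. By (6) and Step 4,
$$\|h\|_{L^{2q}}^2\le q\,\pi^{-2/\alpha}\|\nabla h\|^2 .$$
Put $m(\xi)=(1+4\pi^2|\xi|^2)^{1/2}$, so that $\int m^{-\alpha}=(q-1)/(4\pi)$. The Hausdorff–Young inequality says that $\|u\|_{L^{2q}}\le\|\hat u\|_{L^p}$, where $\frac1p=1-\frac1{2q}=\frac12+\frac1\alpha$. With Hölder's inequality, (4) and $t^{2/\alpha}\le1+t$, it gives
$$\|u\|_{L^{2q}}^2\le\|m\hat u\|_{L^2}^2\,\|m^{-1}\|_{L^\alpha}^2\le2\Big(\frac{q-1}{4\pi}\Big)^{2/\alpha}\|\nabla u\|^2\le\frac{q+3}2\,\pi^{-2/\alpha}\|\nabla u\|^2 .$$
Also $\|u-u_{\mathbb D}\|_{L^{2q}}\le2\|u\|_{L^{2q}}$. Combining the two parts as in Section 3, and using Bernoulli's inequality in the last step,
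$$\pi^{2/\alpha}B^2\le 2(q+3)+q=3(q+2)\le3(q+1)^{1+1/q}.\qquad\blacksquare$$
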